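\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\val}{\operatorname{val}_k}
\newcommand{\toll}{\operatorname{toll}}

\title{Optimal Learning Rates for Median Curves\\ under $k$-DTW, DTW, and the Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the dimension-free Rademacher and Gaussian complexities of learning a median curve of complexity $m$ under $k$-Dynamic Time Warping ($k$-DTW). For every $k\le 2m$ and every sample size $n\ge m\log^3m$, they are of order
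\[
k\sqrt{\frac{m\log m}{n}\cdot\min\Big\{\log\Big(2+\frac nm\Big),\ k\log m,\ \frac mk\Big\}}
\]
in the worst case. This includes the discrete Fr\'echet distance and DTW. The previous upper bound, due to Krivo\v{s}ija, Munteanu, Nusser, and Schwiegelshohn, was $O(k^2\sqrt{m/n}\log^2(mn))$. We also prove that empirical risk minimization has excess risk $O(k\sqrt{m\log m/n})$, and that no learner does better when $k\le m^{1-\Omega(1)}$. Our main tool is a vector contraction inequality that loses no logarithm of the sample size. It also gives the tight Rademacher complexity $\sqrt{p\log p/n}$ for $p$-median and $p$-means clustering of points.
\end{abstract}

\section{Introduction}

A median curve summarizes a collection of trajectories or time series by one representative. The number of samples needed to learn it depends on how curves are compared. The discrete Fr\'echet distance charges the longest distance in an optimal alignment, and Dynamic Time Warping (DTW) charges all of them. Krivo\v{s}ija, Munteanu, Nusser, and Schwiegelshohn \cite{KMNS} introduced $k$-DTW, which charges the $k$ longest and so contains both measures.

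Their main learning result (Theorem~4.1 of \cite{KMNS}) concerns $n$ curves with $m$ vertices in the unit ball of $\mathbb R^d$. It bounds the Rademacher and Gaussian complexities by
\[
O\Big(\sqrt{mk^2\min\{d\log k,\ k^2\log^4(mn)\}/n}\Big),
\]
with $m$ in place of $k$ for DTW. They also give the lower bound $\Omega(m/\sqrt n)$ for DTW, which is a factor $m^{3/2}\log^2(mn)$ below their dimension-free upper bound.

\subsection{Our Contributions}
\begin{enumerate}
\item We determine both complexities up to constant factors, for all $k$ and all $n\ge m\log^3m$ (Theorem~\ref{thm:main}). The rate is $m^{3/2}\sqrt{\log m/n}$ for DTW, and $\sqrt{m/n}\,\log m$ for the Fr\'echet distance once $n\ge m^2$. For intermediate $k$ a factor $\sqrt{\log n}$ is necessary over a long range of sample sizes.
\item We bound the excess risk of every empirical risk minimizer by $O(k\sqrt{m\log m/n})$, which can be smaller than the Rademacher complexity. We prove a lower bound for all learners that matches when $k\le m^{1-\Omega(1)}$ (Theorem~\ref{thm:risk}).
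\item We prove a contraction inequality under a one-sided Lipschitz condition (Theorem~\ref{thm:contr}). It determines the Rademacher complexity of clustering points as well (Corollary~\ref{cor:points}).
\end{enumerate}
We leave two gaps. The matching lower bound on the complexities is not proved for $n<m\log^3m$. For $k=m^{1-o(1)}$, including DTW, our two bounds on the \emph{excess risk} differ by a factor of up to $\sqrt{\log m}$. All lower bounds allow the dimension to be large.

\subsection{Other Related Work}
Bounds for curves that depend on $d$ follow from VC dimension estimates \cite{DNPP,CKPR}. Terminal embeddings, the tool behind the dimension-free bound of \cite{KMNS}, were recently developed for the Fr\'echet distance and applied to coresets \cite{MRSS}.

For clustering points with $p$ centers, the rate is known to be $\sqrt{p/n}$ up to logarithmic factors \cite{BLL,FMN,FR,BLST}. The sharpest dimension-free upper bound we know is $O(\log(n/p)\sqrt{p\log p/n})$, proved by Appert and Catoni \cite{AC} for $p$-means and by Zhivotovskiy for maxima of $p$ linear functions; see \cite{AK}. The contraction inequality of Maurer \cite{Mau} loses a polynomial factor in this setting, and that of Foster and Rakhlin \cite{FR} loses powers of $\log n$. The covering arguments of \cite{FR,AK} can be adapted to curves, and would give an upper bound $k\sqrt{m/n}\operatorname{polylog}(mn)$. Most of our work goes into the exact logarithmic factors and the lower bounds.

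We chain with mutual information, following \cite{RZ,AAV,ZTL}, and use rate-distortion channels, as Liu \cite{Liu} does. That convexity of the index set removes logarithms from chaining is an idea of Talagrand, developed by van Handel \cite{vH}. Lemma~\ref{lem:covers} adapts the iteration of B\u{a}doiu and Clarkson \cite{BC}. Encoding a computation in the traversals of two curves is familiar from fine-grained complexity \cite{AB}.

\section{Definitions}

Throughout, $m\ge2$ and $1\le k\le2m$. Logarithms are natural, and $\lesssim,\gtrsim,\asymp$ hide absolute constants. A \emph{curve} is a sequence of $m$ points in the unit ball of $\mathbb R^d$.

A \emph{traversal} of an $m\times m$ matrix is a sequence of cells from $(1,1)$ to $(m,m)$ with steps $(1,0)$, $(0,1)$, or $(1,1)$. It visits every row and every column, and has fewer than $2m$ cells. Its \emph{cost} is the sum of its $k$ largest entries, after padding with zeros if it has fewer than $k$ cells. Let $\val(D)$ be the least cost of a traversal of $D$. The $k$-DTW distance is
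\[
d_k(\sigma,\psi)=\val\big((\|\sigma_i-\psi_j\|)_{i,j}\big).
\]
Thus $d_1$ is the discrete Fr\'echet distance and $d_{2m}$ is DTW. The function $\val$ is monotone and $k$-Lipschitz in the maximum norm.

For a sample $P=(\sigma^1,\dots,\sigma^n)$ of curves, the Rademacher complexity $\mathcal R(P)$ and the Gaussian complexity $\mathcal G(P)$ are
\[
\E\sup_\psi\Big|\frac1n\sum_{t=1}^n\xi_t\,d_k(\sigma^t,\psi)\Big|,
\]
where the $\xi_t$ are independent random signs or standard Gaussians, respectively. By Jensen's inequality, $\mathcal R(P)\lesssim\mathcal G(P)$. The \emph{excess risk} of $\psi$ under a distribution $\mathcal D$ is $\mathcal E(\psi)=\E_{\mathcal D}\,d_k(\sigma,\psi)-\inf_{\psi'}\E_{\mathcal D}\,d_k(\sigma,\psi')$. We write $\psi_P$ for any measurably chosen minimizer of $\sum_td_k(\sigma^t,\psi)$.

A random vector $U$ is \emph{subgaussian with proxy} $A$ if $\E e^{\ip yU}\le e^{y^\top Ay/2}$ for all $y$. We denote mutual information by $I$, and use the Donsker--Varadhan inequality
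\begin{equation}\label{eq:dv}
\E_\mu f\le\mathrm{KL}(\mu\|\nu)+\log\E_\nu e^f.
\end{equation}

\subsection{Distances and inner products}
Euclidean distances and bounded inner products can simulate each other.

\begin{lemma}\label{lem:lift}
There are maps $\psi\mapsto w(\psi)$ and $\sigma\mapsto x_{\sigma,(i,j)}$ into the unit ball of a Hilbert space such that $\|\sigma_i-\psi_j\|=4\sqrt m\,\ip{x_{\sigma,(i,j)}}{w(\psi)}$.
\end{lemma}
\begin{proof}
By Schoenberg's theorem \cite{Sch} there is a map $\Phi$ into Hilbert space with $\Phi(0)=0$ and $\|\Phi(x)-\Phi(y)\|^2=\|x-y\|$. Put $\alpha(x)=(\|x\|,1,-\sqrt2\Phi(x))$ and $\beta(y)=(1,\|y\|,\sqrt2\Phi(y))$. These have norm at most $2$, and $\ip{\alpha(x)}{\beta(y)}=\|x-y\|$. Take $w(\psi)=\sum_je_j\otimes\beta(\psi_j)/(2\sqrt m)$ and $x_{\sigma,(i,j)}=e_j\otimes\alpha(\sigma_i)/2$.
\end{proof}

\begin{lemma}\label{lem:realize}
Given finitely many vectors $a_i,b_j$ of norm at most $1$, there are points $x_i,y_j$ of norm $1/\sqrt2$ with $\|x_i-y_j\|=1+\ip{a_i}{b_j}/3$.
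\end{lemma}
\begin{proof}
Take $x=(a/\sqrt3,\ a\otimes a/\sqrt{18},\ s,\ 0)$ and $y=(-b/\sqrt3,\ -b\otimes b/\sqrt{18},\ 0,\ s')$, where the scalars $s,s'$ make the norms $1/\sqrt2$. Then $\|x-y\|^2=(1+\ip ab/3)^2$.
\end{proof}

\section{Optimal Dimension-Free Learning Theory for $k$-DTW}

Set $\Lambda=\min\{\log(2+n/m),\ k\log m,\ m/k\}$.

\begin{theorem}\label{thm:main}
In every dimension, every sample $P$ of $n$ curves satisfies
\[
\mathcal R(P),\ \mathcal G(P)\lesssim k\sqrt{\frac{\Lambda\,m\log m}{n}}.
\]
If $n\ge m\log^3m$, the reverse inequality holds for some dimension and some sample. It also holds in expectation for an i.i.d.\ sample from some distribution.
\end{theorem}

\begin{theorem}\label{thm:risk}
In every dimension and for every $\mathcal D$, an i.i.d.\ sample $P$ of size $n$ satisfies
\[
\E\,\mathcal E(\psi_P)\lesssim k\sqrt{\frac{m\log m}{n}}.
\]
Conversely, let $m$ exceed an absolute constant and let $n\ge m\log m$. In some dimension, every learner has expected excess risk $\gtrsim k\sqrt{m\log(4m/k)/n}$ under some distribution.
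\end{theorem}

For $k\le m^{1-\Omega(1)}$ and small $\eps$, the sample complexity of reaching excess risk $\eps k$ is therefore $\Theta(\eps^{-2}m\log m)$. The upper bound in Theorem~\ref{thm:main} comes from the following inequality.

\begin{theorem}\label{thm:contr}
Let $N\ge2$. Let the vectors $x_{t,i}$, for $t\in[n]$ and $i\in[N]$, and the set $W$ lie in the unit ball of a Hilbert space $H$. Let $F_t:H\to\mathbb R$ satisfy $|F_t(w)-F_t(w')|\le\max_i|\ip{x_{t,i}}{w-w'}|$. Put $\Gamma=\E\sup_{w\in W}\sum_t\xi_tF_t(w)$, for random signs or standard Gaussians $\xi_t$.
\begin{enumerate}
\item[(a)] Suppose that for each $t$ and $w\in W$ there is a probability vector $\kappa$ with
\[
F_t(w')-F_t(w)\le\Big(\sum\nolimits_i\kappa_i\ip{x_{t,i}}{w'-w}^2\Big)^{1/2}\quad\text{for all }w'\in W.
\]
Then $\Gamma\lesssim\sqrt{n\log N}$.
\item[(b)] Suppose that $S\ge1$ and that for each $t$ there is a set $Y_t$ of at most $e^S$ points of $\operatorname{conv}\{0,x_{t,1},\dots,x_{t,N}\}$ with $F_t(w)\in\{\ip yw:y\in Y_t\}$ for all $w\in W$. Then $\Gamma\lesssim\sqrt{nS\log N}$.
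\item[(c)] If $|F_t|\le\beta$ on $W$, then $\Gamma\lesssim\sqrt{n\log N\cdot\log(2+n\beta^2)}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:contr}. The point of (a) is that $\kappa$ may depend on $w$. We reveal the maximizer $w$ in stages, so that what remains unknown is subgaussian at each stage. Two budgets are then shared among all stages: the squared norm of $w$, and the entropy $\log N$ of an index drawn from $\kappa$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:lift} with $N=m^2$, and put $F_t(w)=\val\big((\ip{x_{\sigma^t,e}}w)_e\big)/k$, where $e$ ranges over the cells. Then $d_k(\sigma^t,\psi)=4k\sqrt m\,F_t(w(\psi))$.

Part (c) applies with $\beta=1/(2\sqrt m)$. Part (b) applies with $S\asymp k\log m$, because $kF_t(w)$ is the sum of at most $k$ entries. For (a), let $T$ be an optimal traversal for $w$. The sum of the $k$ largest absolute values is a norm, and is at most $\sqrt k$ times the Euclidean norm. Hence
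\[
F_t(w')-F_t(w)\le\Big(\frac1k\sum\nolimits_{e\in T}\ip{x_{\sigma^t,e}}{w'-w}^2\Big)^{1/2}.
\]
So (a) applies to $\sqrt{k/(2m)}\,F_t$, with $\kappa$ uniform on $T$. Together, $\Gamma\lesssim\sqrt{n\Lambda\log m}$. Finally, for any fixed $w_0\in W$ we have $\E\sup_w|\sum_t\xi_tF_t(w)|\le2\Gamma+\E|\sum_t\xi_tF_t(w_0)|\le2\Gamma+\sqrt n$.
\end{proof}

The lower bound is proved in Appendix~\ref{app:lower}. A traversal runs about $\Lambda$ nearest-neighbor tests at geometrically decreasing scales, and pays a toll for each test that fails. The three terms of $\Lambda$ have three causes. Finer tests need more samples, the $k$ charged cells can record only about $k\log m$ outcomes, and each test uses $k$ vertices.

For Theorem~\ref{thm:risk}, Appendix~\ref{app:erm} shows that curves of nearly minimal cost have little variation at fine scales, which removes the factor $\sqrt\Lambda$. Appendix~\ref{app:minimax} proves the lower bound for all learners.

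\begin{corollary}\label{cor:points}
For $p\ge2$ centers and $n$ points in the unit ball, the Rademacher complexities of $p$-median and $p$-means are $O(\sqrt{p\log p/n})$. This is tight for $n\ge p\log^3p$.
\end{corollary}
\begin{proof}
Lift the $p$ centers as in Lemma~\ref{lem:lift}. For $p$-means use $\Phi(x)=x$, and squared norms in $\alpha$ and $\beta$. Apply Theorem~\ref{thm:contr}(a) with $N=p$ and $\kappa$ concentrated on the nearest center. Tightness follows from \eqref{eq:onelevel} in Appendix~\ref{app:lower}.
\end{proof}

\appendix
\section{Proofs}

\subsection{The Contraction Inequality}\label{app:contr}

The first lemma is a consequence of the classical optimality conditions for a rate-distortion channel \cite{Ber}.

\begin{lemma}\label{lem:rd}
Let $w$ be a random vector with finitely many values, and let $M$ be positive definite. There is a coupling with a finitely valued vector $V=\E[w\mid V]$ such that, given $V$, the vector $w-V$ is subgaussian with proxy $M^{-1}$, and
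\[
I(w;V)\le\tfrac12\E\,(V-\E w)^\top M(V-\E w).
\]
\end{lemma}
\begin{proof}
After a linear change of variables, $M$ is the identity. Let $K(w,v)=e^{-\|w-v\|^2/2}$, and let $C$ be the convex hull of the values of $w$. Choose a probability measure $q$ on $C$ that maximizes $\E\log Z(w)$, where $Z(w)=\int K(w,v)\,dq(v)$. By compactness and Carath\'eodory's theorem, a finitely supported maximizer exists.

Perturbing $q$ toward a point mass shows that $\gamma(v):=\E[K(w,v)/Z(w)]\le1$ on $C$. This holds for all $v$, since projecting $v$ to $C$ increases $K$. As $\int\gamma\,dq=1$, equality holds on the support of $q$. Define $\Pr[V=v\mid w]=q(v)K(w,v)/Z(w)$. Then $V$ has law $q$, and
\[
\E\big[e^{\ip y{w-v}-\|y\|^2/2}\mid V=v\big]=\gamma(v+y)\le1.
\]
This is the subgaussian property, and it forces $\E[w\mid V]=V$. Comparing $q$ with the point mass at $\E w$ gives
\[
I(w;V)=-\tfrac12\E\|w-V\|^2-\E\log Z(w)\le\tfrac12\E\|w-\E w\|^2-\tfrac12\E\|w-V\|^2=\tfrac12\E\|V-\E w\|^2.\qedhere
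\]
\end{proof}

\paragraph{The filtration.}
It suffices to prove Theorem~\ref{thm:contr} for finite $W$ and finite-dimensional $H$. Let $w=w(\xi)$ attain the supremum. Put $\Sigma=\frac1{nN}\sum_{t,i}x_{t,i}x_{t,i}^\top$, which has trace at most $1$. For $l\ge0$ let $\tau_l=2^l$. Let $M_l$ have the eigenvectors of $\Sigma$, with eigenvalue $\tau_l\max\{1,\tau_lh\}$ where $\Sigma$ has eigenvalue $h$.

Let $\F_0$ be trivial. Obtain $\F_{l+1}$ from $\F_l$ by adjoining the vector that Lemma~\ref{lem:rd} gives for $M_{l+1}$ and the conditional law of $w$, using fresh randomness. Put $V_l=\E[w\mid\F_l]$ and $\Delta_l=V_{l+1}-V_l$.

Given $\F_l$, the vector $w-V_l$ is subgaussian with proxy $M_l^{-1}\preceq\tau_l^{-1}\mathrm{Id}$. For $l=0$ this is Hoeffding's lemma. By Jensen's inequality the same holds for $\Delta_l$. In particular $V_l\to w$ in $L^2$, and $\sum_l\E\|\Delta_l\|^2\le1$.

Let $n_l$ count the eigenvalues with $\tau_{l+1}h>1$. Then $\sum_ln_l/\tau_l\le4\operatorname{tr}\Sigma\le4$. Since $M_{l+1}\preceq4M_l$, each of these directions contributes at most $2$ to the information bound of Lemma~\ref{lem:rd}. So $I(w;\F_{l+1}\mid\F_l)\le\tau_l\E\|\Delta_l\|^2+2n_l$. The chain rule and data processing give
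\[
\sum\nolimits_l\frac{I(\xi;\F_{l+1})}{\tau_l}\le2\sum\nolimits_l\frac{I(w;\F_{l+1}\mid\F_l)}{\tau_l}\le18.
\]

Let $Z_{t,l}=\E[F_t(w)\mid\F_l]$ and $D_{t,l}=Z_{t,l+1}-Z_{t,l}$. Apply \eqref{eq:dv} to the law of $\xi$ given $\F_{l+1}$. For any $\lambda>0$,
\[
\E\sum\nolimits_t\xi_tD_{t,l}\le\frac\lambda{\tau_l}I(\xi;\F_{l+1})+\frac{\tau_l}{2\lambda}\sum\nolimits_t\E D_{t,l}^2.
\]
Summing over $l<T$ and optimizing $\lambda$ yields
\begin{equation}\label{eq:chain}
\E\sum\nolimits_t\xi_tZ_{t,T}\le6\Big(\sum\nolimits_{l<T}\sum\nolimits_t\tau_l\,\E D_{t,l}^2\Big)^{1/2}.
\end{equation}
The left side tends to $\Gamma$ as $T\to\infty$.

Call an array $(X_{t,l})$ of random variables \emph{small} if $\sum_{t,l}\tau_l\E X_{t,l}^2\lesssim n\log N$. Young's convolution inequality with the kernel $2^{-j/2}$ shows:
\begin{equation}\label{eq:young}
\text{if $X'$ is small and }\|X_{t,l}\|_{L^2}\le\sum\nolimits_{j\ge l}\|X'_{t,j}\|_{L^2},\text{ then $X$ is small.}
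\end{equation}

\begin{lemma}\label{lem:small}
Let $J_t\in[N]$ be arbitrary random indices. Let $w'_l$ be drawn independently from the law of $w$ given $\F_l$. Put $R_{t,l}=\max_i|\ip{x_{t,i}}{w-V_l}|$ and $b_l=4\sqrt{2\log N/\tau_l}$. The following arrays are small:
\[
\ip{x_{t,J_t}}{w-V_l},\qquad\ip{x_{t,J_t}}{w'_l-V_l},\qquad(R_{t,l}-b_l)_+.
\]
\end{lemma}
\begin{proof}
Let $\Pi_l$ project onto the eigenspaces of $\Sigma$ with $1/N\le\tau_lh\le N$. Each eigenspace occurs for $O(\log N)$ values of $l$, so
\begin{equation}\label{eq:window}
\sum\nolimits_l\|\Pi_lx\|^2\lesssim\log N\qquad\text{whenever }\|x\|\le1.
\end{equation}
The other directions are negligible. Let $O_{t,l}^2=\sum_i\ip{x_{t,i}}{\Delta_l-\Pi_l\Delta_l}^2$. An eigenvector $v$ outside the range of $\Pi_l$ contributes $nN\tau_lh\,\E\ip v{\Delta_l}^2$ to $\sum_t\tau_l\E O_{t,l}^2$. If $\tau_lh<1/N$, this is at most $n\E\ip v{\Delta_l}^2$, and these terms sum over $v$ and $l$ to at most $n$. If $\tau_lh>N$, it is at most $nN/\tau_l$, and these terms sum over $l$ to at most $2nh$. So $O$ is small.

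Given $\F_l$, the variable $U_{t,i,l}=\sqrt{\tau_l}\ip{x_{t,i}}{\Pi_l\Delta_l}$ is subgaussian with proxy $s^2=\|\Pi_lx_{t,i}\|^2\le1$. Hence
\[
\E[e^{U_{t,i,l}^2/4}\mid\F_l]\le(1-s^2/2)^{-1/2}\le e^{s^2/2},\qquad
\E\big(|U_{t,i,l}|-\sqrt{2\log N}\big)_+^2\le4s^2/N.
\]

For the first array, apply \eqref{eq:dv} to the law of $\F_{l+1}$ given $(\F_l,J_t)$, compared with its law given $\F_l$:
\[
\tfrac14\E U_{t,J_t,l}^2\le I(J_t;\F_{l+1}\mid\F_l)+\tfrac12\E\|\Pi_lx_{t,J_t}\|^2.
\]
By the chain rule and \eqref{eq:window}, the sum over $l$ is $O(\log N)$. So $\ip{x_{t,J_t}}{\Delta_l}$ is small, and \eqref{eq:young} applies because $w-V_l=\sum_{j\ge l}\Delta_j$.

For the second, write $w'_l-V_l$ as the sum of a conditionally independent copy $(\Delta'_j)_{j\ge l}$ of the increments. Independence gives
\[
\|\ip{x_{t,J_t}}{\Delta'_j}\|_{L^2}\le\big(\E\|\Pi_jx_{t,J_t}\|^2/\tau_j\big)^{1/2}+\|O_{t,j}\|_{L^2}.
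\]
Now use \eqref{eq:window} and \eqref{eq:young}.

For the third, $\sum_{j\ge l}b_j/4\le b_l$, so
\[
(R_{t,l}-b_l)_+\le\sum\nolimits_{j\ge l}\Big(O_{t,j}+\tau_j^{-1/2}\max_i\big(|U_{t,i,j}|-\sqrt{2\log N}\big)_+\Big).
\]
The maximum has second moment at most $\frac4N\sum_i\|\Pi_jx_{t,i}\|^2$. Again \eqref{eq:window} and \eqref{eq:young} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contr}]
(a) Draw $J_t$ from the vector $\kappa$ that belongs to $(t,w)$. Since $w$ and $w'_l$ are conditionally i.i.d.,
\[
\E D_{t,l}^2\le\E\operatorname{Var}(F_t(w)\mid\F_l)=\E\big(F_t(w'_l)-F_t(w)\big)_+^2\le\E\ip{x_{t,J_t}}{w'_l-w}^2.
\]
By Lemma~\ref{lem:small} the array $D$ is small. Apply \eqref{eq:chain}.

(b) Choose $y_t=y_t(w)\in Y_t$ with $F_t(w)=\ip{y_t}w$, and write
\[
F_t(w)=F_t(V_l)+\ip{y_t}{w-V_l}+B_{t,l},\qquad B_{t,l}=\ip{y_t}{V_l}-F_t(V_l).
\]
The first term does not contribute to $D_{t,l}$. The second is small, by Jensen's inequality and Lemma~\ref{lem:small} with $J_t$ drawn from the convex coefficients of $y_t$. Also $|B_{t,l}|\le2R_{t,l}$, so truncating $B_{t,l}$ to $[-2b_l,2b_l]$ changes it by a small array.

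Given $\F_l$, the truncated variable is a function of $y_t$. By Pinsker's inequality, its martingale increment from $\F_l$ to $\F_{l+1}$ has second moment at most $8b_l^2\,I(y_t;\F_{l+1}\mid\F_l)$. These informations sum over $l$ to at most $S$. Hence $\sum_{t,l}\tau_l\E D_{t,l}^2\lesssim nS\log N$.

(c) We have $\E\operatorname{Var}(F_t(w)\mid\F_l)\le\min\{\beta^2,\E R_{t,l}^2\}\lesssim\min\{\beta^2,\log N/\tau_l\}$. Choose $T$ with $n\le\tau_T<2n$. Then $\sum_{l<T}\tau_l\E D_{t,l}^2\lesssim\log N\cdot\log(2+n\beta^2)$. By Cauchy--Schwarz, the remainder $\E\sum_t\xi_t(F_t(w)-Z_{t,T})$ is $O(\sqrt{n\log N})$.
\end{proof}

\subsection{The Lower Bound on the Complexities}\label{app:lower}

It suffices to treat $\mathcal R$. For bounded $m$, one curve at constant distance from all sample curves gives $\mathcal R\gtrsim1/\sqrt n$. So let $m$ be large. We bound the supremum without absolute values. By Jensen's inequality, adding sample curves cannot decrease its unnormalized expectation.

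The i.i.d.\ statement follows by drawing uniformly from the sample constructed below. Keep only the first occurrence of each index, and apply Jensen's inequality to the indicators of being drawn, which have a common mean at least $1-1/e$.

\paragraph{Parameters.}
Take integers $r,s,q\ge1$ and put $L=rs$. Assume that $r\le\max\{1,k/2\}$, and that $s=1$ or $k\le3L$. Let $\kappa=\max\{1,\lfloor k/(2r)\rfloor\}$, so that $k/\kappa\le4L$. Let $p=2^{q+s}$, let $K$ be the least power of two with $K\ge q4^L$, and put $K_l=K4^l$.

There are $L$ \emph{levels}, grouped into $r$ \emph{phases} of $s$ consecutive levels. Level $l$ has \emph{depth} $i=(l-1)\bmod s$. In the phase that starts after level $l_0$, a bit string $b$ has $\toll(b)=\frac k4\sum_jb_j2^{-l_0-j}$. Among strings of equal length, this is increasing in lexicographic order.

\paragraph{Columns.}
Level $l$ has one \emph{block} $(l,b)$ of columns for each $b\in\{0,1\}^{i+1}$. Blocks are ordered by level and then lexicographically. A block ending in $1$ is a single column. A block ending in $0$ has $p/2^i$ \emph{test columns}. Each test column $j$ has a \emph{label} $\lambda_j\in\{0,1\}^q$, and all labels occur equally often in the block.

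Let $A_l=pK_l/2^{i+2}$. An \emph{assignment} partitions the residues modulo $A_l$, separately in each test block of level $l$, into sets $S_j$ of size at most $K_l$, one for each column. Assignments will correspond to the curves $\psi$.

\paragraph{Rows.}
A sample is a triple $t=(a,c,y)\in[pK_L]\times[q]\times\{0,1\}^L$. For each $t$ and each assignment we define a nonnegative matrix $E$. Unspecified entries are $0$. Level $l$ contributes the following rows, in this order.
\begin{enumerate}
\item If $i=0$, one zero row. If $i\ge1$, then for each $b\in\{0,1\}^i$ in \emph{decreasing} order, a zero row followed by a \emph{wall row}. The wall row has entry $k$ from the first column of $(l-1,b)$ up to, but excluding, the first column of $(l,b0)$.
\item $k$ identical \emph{test rows}. They have entry $2^{-l}$ in all columns of earlier levels. In a test column $j$ of level $l$ they have entry
\[
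2^{-l}\big(\mathbf 1[a\bmod A_l\notin S_j]+\mathbf 1[\lambda_j(c)\ne y_l]\big).
\]
If $k=1$, we add $\toll(b)$ to the entries in block $(l,b0)$.
\item If $i=s-1$, then $\kappa$ identical \emph{toll rows}. They have entry $\toll(b)/\kappa$ in block $(l,b)$, and $\toll(1\cdots1)/\kappa$ in all columns of later levels. These rows are nondecreasing.
\end{enumerate}
We end with a zero row. There are at most $L(2^s+2k)+1$ rows and $2Lp$ columns. Assume that both numbers are at most $m$, and pad by repeating the last row and the last column.

Define bits $b_l(t)$ recursively. Let the \emph{history} $b$ be the string of the earlier bits of the current phase. Let $j$ be the column of $(l,b0)$ with $a\bmod A_l\in S_j$. Put $b_l(t)=\mathbf 1[\lambda_j(c)\ne y_l]$. We call $(l,b\,b_l(t))$ the \emph{correct} block.

\begin{lemma}\label{lem:toll}
$\val(E)=\frac k4\sum_l2^{-l}b_l(t)$.
\end{lemma}
\begin{proof}
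Call the right side $\Theta$. It is the sum of the correct tolls of all phases, and $\Theta<k$.

For the upper bound, pass the test and toll rows of level $l$ in the correct block, in column $j$ if $b_l(t)=0$. Move there along the zero row that precedes the wall row of the history, or along the only zero row if $i=0$. Earlier walls of this level lie to the right of the traversal, and the remaining ones lie to its left. For $k\ge2$, the only nonzero cells are $r\kappa\le k$ toll cells, with sum $\Theta$. For $k=1$, the test cells are at most the final toll $\Theta$.

For the lower bound, we may assume that the traversal avoids all wall entries. Say that it \emph{lags} at level $l$ if it leaves the last test row of that level to the left of the correct block. If it never lags, its cells in the toll rows pay at least $\Theta$.

Otherwise let $l$ be the first level at which it lags, and let $b$ be the history there. If $i\ge1$, the wall row of $b$ forces the traversal to reach $(l,b0)$ before the test rows. In all cases, then, its cells in these test rows lie either in earlier levels (only if $i=0$), or in $(l,b0)$ with $b_l(t)=1$. Each has entry at least $2^{-l}$, and at least $\toll(b)+2^{-l}$ if $k=1$. This settles $k=1$.

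For $k\ge2$, the toll rows of earlier phases pay at least their correct tolls. If $i\ge1$, the later walls of the current phase force the traversal to reach the blocks $b00,b000,\dots$, so its toll rows pay at least $\toll(b)$. This is trivial if $i=0$. These are at most $k/2$ cells. Adding $\lceil k/2\rceil$ test cells gives a cost of at least
\[
\tfrac k4\sum\nolimits_{l'<l}2^{-l'}b_{l'}(t)+\tfrac k2\,2^{-l}\ge\Theta.\qedhere
\]
\end{proof}

\paragraph{From matrices to curves.}
Write $E$ as a fixed matrix minus the matrix with entries $2^{-l}(\mathbf 1[a\bmod A_l\in S_j]+\mathbf 1[\lambda_j(c)=y_l])$ in the test rows and test columns of each level $l$. The fixed matrix has $O(L2^s)$ distinct rows and entries $O(L)$. Represent each of its rows by a basis vector for the row's type. Its columns are then represented by vectors of norm $O(L^{3/2}2^{s/2})=O(2^L)$.

For the second matrix, use orthonormal vectors $e_{l,a}$ and $e'_{l,c,y}$. Represent a test row by $e_{l,a\bmod A_l}+e'_{l,c,y_l}$, and a test column by $2^{-l}(\sum_{a\in S_j}e_{l,a}+\sum_ce'_{l,c,\lambda_j(c)})$, which has squared norm at most $K+q$.

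So $E$ is a matrix of inner products between row vectors of norm $O(1)$ that depend only on $t$, and column vectors of norm $O(\sqrt K)$ that depend only on the assignment. Lemma~\ref{lem:realize} gives curves $\sigma^t$ and $\psi$ whose vertex distances are $1+c_0E/\sqrt K$, for an absolute constant $c_0>0$. If $k\le m$, every traversal has at least $k$ cells, and so
\begin{equation}\label{eq:curves}
d_k(\sigma^t,\psi)=k+\frac{c_0k}{4\sqrt K}\sum\nolimits_l2^{-l}b_l(t).
\end{equation}

There are $n_0=pK_Lq2^L\lesssim pq^232^L$ triples. Assume $n\ge n_0$, and use each triple equally often, for a total of $n'\in[n/2,n]$ samples.

\begin{lemma}\label{lem:greedy}
The assignment can be chosen, depending on the signs $\xi$, so that $\E\sum_t\xi_tb_l(t)\gtrsim2^l\sqrt{npKq}$ for every $l$.
\end{lemma}
\begin{proof}
We proceed level by level. At level $l$, classify the samples by their history, by $a\bmod A_l$, and by $c$. With all other coordinates fixed, the bits $y_{l-i},\dots,y_{l-1}$ determine the history bijectively. So the $N_l=2^iA_lq=pK_lq/4$ classes have equal size. For a class $C$ let $X_C=\sum_{t\in C}(-1)^{y_l}\xi_t$. Our choices at level $l$ will depend only on these sums and on fresh randomness. If $\lambda$ denotes the label assigned to the history and residue of $C$, then
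\[
\sum\nolimits_t\xi_tb_l(t)=\tfrac12\sum\nolimits_t\xi_t-\tfrac12\sum\nolimits_C(-1)^{\lambda(c)}X_C.
\]

Pair the samples by flipping $y_l$. Condition on the unordered pair of signs of each pair, and on the earlier randomness. By induction on the level, this determines all earlier sums and choices, and hence the classes. The $X_C$ are now independent and symmetric. If $\nu_C\le n'/(2N_l)$ pairs in $C$ have different signs, Khintchine's inequality gives $\E|X_C|\ge\sqrt{2\nu_C}\ge2\nu_C\sqrt{N_l/n'}$. As $\sum_C\nu_C$ has mean $n'/4$, we get $\sum_C\E|X_C|\ge\sqrt{n'N_l}/2$.

For each history and residue, the \emph{preferred} label is the one that makes all $q$ terms $-(-1)^{\lambda(c)}X_C$ nonnegative, with ties broken at random. Given the $|X_C|$, the preferred labels are independent and uniform. Place the residues one at a time. Use a column with the preferred label if one has room, and any column with room otherwise. The residues fill a quarter of the capacity of their block, so at most a quarter of the labels are ever full. The expected value of $-\sum_C(-1)^{\lambda(c)}X_C$ is therefore at least $(\frac34-\frac14)\sum_C\E|X_C|$.
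\end{proof}

\paragraph{The case $k\le c_1m$.}
Here $c_1$ is a small absolute constant. Let $L_0=\lceil c_1\Lambda\rceil$, $r=\min\{L_0,\max\{1,\lfloor k/2\rfloor\}\}$, and $s=\lfloor L_0/r\rfloor$. Then $L\asymp\Lambda$, and $s>1$ implies $k\le3r$. The definition of $\Lambda$ gives
\[
Lk\le2c_1m,\qquad2^s\le m^{1/10},\qquad L\le1+\sqrt{m\log m},
\]
so the rows fit. Let $p$ be the largest power of two not exceeding $m/(2L)$. Then the columns fit, and $q=\log_2p-s\asymp\log m$.

From $n\ge m\log^3m$ we get $n/(m\log^2m)\ge(n/m)^{1/3}$. Since $L\le1+c_1\log(2+n/m)$, this gives $n\ge n_0$. By \eqref{eq:curves} and Lemma~\ref{lem:greedy},
\[
\mathcal R\gtrsim kL\sqrt{pq/n}\asymp k\sqrt{\Lambda m\log m/n}.
\]

\paragraph{The case $k>c_1m$.}
Now $\Lambda\asymp1$. Take the construction with $L=1$, and keep only one test row and the $p$ test columns. For any power of two $p\ge4$ and any $n$ larger than a constant times $p\log^2p$, it gives points $x_t$ and sets of centers $z_1,\dots,z_p$ such that
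\begin{equation}\label{eq:onelevel}
\mu_t:=\min_j\|x_t-z_j\|\quad\text{satisfies}\quad\E\sup_z\frac1n\sum\nolimits_t\xi_t\mu_t\gtrsim\sqrt{\frac{p\log p}n}.
\end{equation}
Indeed $\mu_t=1+c_0b_1(t)/(2\sqrt K)$. As $b_1(t)$ is a bit, the bound also holds for $\mu_t^2$.

Scale by $1/4$ and add a common orthogonal component, so that all these points are unit vectors and $\mu_t\le1/2$. Let $h=\lfloor k/8\rfloor$, and let $p$ be the largest power of two not exceeding $h$. Put
\[
\sigma^t=(0,\underbrace{x_t,\dots,x_t}_h,0,\dots,0),\qquad\psi=(0,z_1,0,0,z_2,0,0,\dots,z_p,0,\dots,0).
\]
We claim that $d_k(\sigma^t,\psi)=p-1+h\mu_t$. Matching all copies of $x_t$ to the nearest center attains this value.

Conversely, suppose that a traversal matches $x_t$ to $u$ centers. If $u=0$, it has $p+h$ cells of value $1$. Otherwise, select a cell for each of the other $p-u$ centers, and for $2(u-1)$ zeros of $\psi$ that lie between the matched centers. All of these have value $1$. Also select a cell in each row of $x_t$ not yet used. These at most $3p+h\le k$ cells sum to at least
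\[
p-u+2(u-1)(1-\mu_t)+h\mu_t\ge p-1+h\mu_t.
\]
Now \eqref{eq:onelevel} gives $\mathcal R\gtrsim k\sqrt{m\log m/n}$, which completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Empirical Risk Minimization}\label{app:erm}

Put $f_\psi=d_k(\cdot,\psi)/k\in[0,2]$ and $\rho=\sqrt{m\log m/n}$. We may assume $\rho\le1$.

\begin{lemma}\label{lem:covers}
Let $Q$ be a finitely supported distribution on curves, and let $0<\eps\le1$.
\begin{enumerate}
\item[(i)] The functions $f_\psi$ can be partitioned into $\exp(O(\eps^{-2}m\log m))$ sets of $L^3(Q)$-diameter at most $\eps$.
\item[(ii)] There is a set of $\exp(O(\eps^{-1}m\log(m/\eps)))$ curves that contains, for each $\psi$, a curve $\psi'$ with $\E_Q(f_{\psi'}-f_\psi)_+\le4\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the dual Sudakov inequality \cite{PT}, the Euclidean unit ball has an $\eps$-cover in a seminorm $\|\cdot\|_*$ of size $\exp(O((\E\|g\|_*/\eps)^2))$, where $g$ is standard Gaussian. Apply it to $\|w\|_*=4\sqrt m\,(\E_Q\max_e|\ip{x_{\sigma,e}}w|^3)^{1/3}$, with the vectors of Lemma~\ref{lem:lift}. Here $\E\|g\|_*\lesssim\sqrt{m\log m}$.

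(ii) It suffices to reach $3\eps$ for one representative $\psi$ of each set in (i). Start with $\psi'=(0,\dots,0)$. Call $\sigma$ \emph{violated} if $\|\psi'_j-x\|>\|\psi_j-x\|+\eps$ for some $j$ and some vertex $x$ of $\sigma$. If it is not violated, then $f_{\psi'}(\sigma)\le f_\psi(\sigma)+\eps$. So we may stop once the violated curves have mass at most $\eps$.

Given a violation, let $u$ be the unit vector from $\psi'_j$ toward $x$, and let $v=\|\psi_j-\psi'_j\|^2+2\eps$. By the law of cosines,
\[
\alpha:=\ip{\psi_j-\psi'_j}u=\frac{\|\psi_j-\psi'_j\|^2+\|\psi'_j-x\|^2-\|\psi_j-x\|^2}{2\|\psi'_j-x\|}\ge\frac v4.
\]
Move $\psi'_j$ along $u$ by the largest multiple of $\eps/2$ not exceeding $\alpha$, and project it to the unit ball. This decreases $v$ by at least $\alpha^2/2\ge v^2/32$, so it increases $1/v$ by at least $1/32$. Hence there are at most $T=\lceil16m/\eps\rceil$ moves in total.

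Draw $T$ independent lists of $B$ curves from $Q$, and take the violation for each move from the next list. For a given $\psi$ this fails with probability at most $Te^{-\eps B}$. So for some $B=\operatorname{poly}(m/\eps)$, one choice of lists serves all representatives. A move is specified by a list position, two vertex indices, and a step length. Thus there are at most $\operatorname{poly}(m/\eps)^T$ outcomes.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:risk}]
Draw $n$ i.i.d.\ pairs $(\sigma^t,\tilde\sigma^t)$, and let a random sign $\xi_t$ choose the training curve from each pair. Condition on the pairs, and let $Q$ be uniform on all $2n$ curves. Put
\[
X(\psi)=\frac1{2n}\sum\nolimits_t\xi_t\big(f_\psi(\tilde\sigma^t)-f_\psi(\sigma^t)\big).
\]
The training risk is $\E_Qf_\psi-X(\psi)$, and the risk on the other curves is $\E_Qf_\psi+X(\psi)$. Let $\psi^*$ minimize $\E_Qf_\psi$. Put $e(\psi)=\E_Q(f_\psi-f_{\psi^*})$ and $Y(\psi)=X(\psi)-X(\psi^*)$. The expected minimal training risk is at most the optimal population risk, so $\E\,\mathcal E(\psi_P)\le2k\,\E Y(\psi_P)$. Moreover $Y(\psi_P)\ge e(\psi_P)$.

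Let $Z_r=\sup_{e(\psi)\le r}Y(\psi)\ge0$. We claim that
\begin{equation}\label{eq:local}
\|Z_r\|_{L^2}\lesssim\rho\log(2+r/\rho).
\end{equation}
If $e(\psi)\le r$, the curve $\psi'$ of Lemma~\ref{lem:covers}(ii) satisfies
\[
\E_Q|f_\psi-f_{\psi'}|=2\E_Q(f_{\psi'}-f_\psi)_++e(\psi)-e(\psi')\le8\eps+r.
\]
Use (i) at scale $\eta$ and (ii) at scale $\eta^{3/2}$, and intersect the two partitions. This divides $\{e\le r\}$ into $\exp(O(\eta^{-2}m\log m))$ sets of $L^3(Q)$-diameter at most $\eta$ and $L^1(Q)$-diameter $O(\eta^{3/2}+r)$. Since $\|f\|_2\le\|f\|_1^{1/4}\|f\|_3^{3/4}$, their $L^2(Q)$-diameter is $O(\eta\omega_\eta)$, where $\omega_\eta=\min\{1,\eta^{1/8}+(r/\eta)^{1/4}\}$.

Chain from $\psi^*$ through representatives of these sets, for dyadic $\eta$ from $1$ down to about $\rho$. The increments of $X$ are subgaussian with proxy $O(\|f-f'\|_{L^2(Q)}^2/n)$. So the largest link at scale $\eta$ has $L^2$ norm $O(\rho\omega_\eta)$. The final remainder is $O(\rho)$, because $|X(\psi)-X(\psi')|\le\E_Q|f_\psi-f_{\psi'}|$. As $\sum_\eta\omega_\eta\lesssim\log(2+r/\rho)$, we obtain \eqref{eq:local}.

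Finally,
\[
Y(\psi_P)\le2Y(\psi_P)-e(\psi_P)\le2Z_\rho+\sum\nolimits_{i\ge0}\big(2Z_{2^{i+1}\rho}-2^i\rho\big)_+.
\]
Using $(2z-a)_+\le z^2/a$ and \eqref{eq:local}, the expectation is $O(\rho)$.
\end{proof}

\subsection{The Lower Bound for All Learners}\label{app:minimax}

Both constructions use points of bounded norm, which we rescale into the unit ball at the end. Let $c_2$ be a small absolute constant.

\paragraph{The case $k\le c_2m$: balls as vertices.}
Put $p=\lfloor m/5\rfloor$ and $N=\lfloor m/(10k)\rfloor$. Let $H_0$ have an orthonormal basis consisting of $h,h'$, the vectors $f_a$ for $a\in[N]$, and the vectors $e_j$ for $j\in[m-4p]$.

A sample curve will be a sequence of balls in $H_0$ of radius at most $R=110$. We represent the ball $B(c,r)$ by the vertex $c+\sqrt{R^2-r^2}\,u$, where $u$ is drawn uniformly from $M$ further basis vectors. Its distance from $y\in H_0$ is $\phi(\|y-c\|^2-r^2)$, where $\phi(z)=\sqrt{R^2+z}$. We call $\|y-c\|^2-r^2$ the \emph{power} of $y$.

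Projecting $\psi$ to $H_0$ increases its expected cost by at most $k\,\E\max_j|\ip{\psi_j}u|\lesssim k\sqrt{m/M}$. We take $M$ so large that this is negligible, and consider only curves $\psi$ in $H_0$.

Let $c_j=30e_j$. There are $m$ \emph{homes}, each a ball of radius $0$ or $1$. They form five consecutive \emph{zones}:
\[
c_j+3h,\qquad c_j+100h',\qquad B(c_j,1),\qquad c_j-100h',\qquad c_j+5h.
\]
Here $j\in[m-4p]$ in zone 2, and $j\in[p]$ otherwise. A \emph{regular} curve has one vertex in each home, in order. The \emph{territory} of a home is its $1/4$-neighborhood. Territories are disjoint, and a point outside a territory has power at least $1/16$ with respect to its home.

The ball $O=B(0,R)$ contains all homes. The ball $\mathrm{In}=B(100h',R)$ contains all zones but zone 4, and $\mathrm{Out}=B(-100h',R)$ contains all but zone 2. The \emph{options} for $j\in[p]$ are $B_{j,a}=B(c_j+4h+3f_a,4)$ for $a\in[N]$, and $B_{j,0}=B(c_j+4h,\sqrt7)$. Each contains the homes $c_j+3h$ and $c_j+5h$. For $S\subseteq[N]$, the distance from $c_j+v$ to the nearest option with $a\in S\cup\{0\}$ is
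\[
\ell_S(v)=\phi\Big(\|v\|^2-8\ip vh+9-6\max_{a\in S\cup\{0\}}v_a\Big),\qquad v_a=\ip v{f_a},\quad v_0=0.
\]
We have $\ell_S(v)\ge R$ for $\|v\|\le1$, and $\ell_S(v)\le\phi(24)$ for $\|v\|\le5/4$.

\paragraph{The distribution.}
Fix $\theta\in[N]^p$ and $\delta\in(0,1]$. Every sample curve begins with $k$ copies of the first home, so its distance from any $\psi$ is at least $kR$. It continues in one of two ways, and is padded by repeating its last vertex.
\begin{itemize}
\item An \emph{anchor} picks a uniform home from each zone, independently. It lists $k$ copies of each, in order, separated and enclosed by copies of $O$.
\item A \emph{query} picks $j\in[p]$ and $S\subseteq[N]$ uniformly, and adds $\theta_j$ to $S$ with probability $\delta$. It lists $\mathrm{In}$, then the string $(\mathrm{In},\ k\text{ copies of }B_{j,a},\ \mathrm{Out})$ for each $a\in S\cup\{0\}$, and then $\mathrm{Out}$.
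\end{itemize}
Let $g_{\theta_j}(v)=\E\,\ell_S(v)$ for a query with index $j$.

A regular curve with vertices $c_j+v_j$ in zone 3 has cost $kR$ on anchors. On a query its cost is at most $k\ell_S(v_j)$. Indeed, the traversal can wait at $c_j+3h$ until the best option, move to $c_j+v_j$ along $\mathrm{In}$, and move on to $c_j+5h$ along $\mathrm{Out}$. The next lemma controls all other curves.

\begin{lemma}\label{lem:decode}
Let $\psi$ have expected anchor cost $k(R+\alpha)$. There are vectors $v_1,\dots,v_p$ in the unit ball, depending only on $\psi$, such that its expected query cost is at least $k\big(\frac1p\sum_jg_{\theta_j}(v_j)-C\alpha\big)$. Here $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $\pi$ be the probability that $\psi$ does not visit the five territories of an anchor in order. In that event some home has all $k$ copies matched outside its territory, so $\pi\lesssim\alpha$. If $\pi$ exceeds a small constant, the claim holds with $v_j=0$. So assume that $\pi$ is small.

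At most $\pi m$ territories contain no vertex of $\psi$. Call a territory and its vertex \emph{clean} if the territory contains exactly one vertex. There are $m$ vertices and $m$ territories, so at most $2\pi m$ of each are not clean.

Let $X$ be the middle $k$ clean vertices of zone 2, in the order of $\psi$, and let $Y$ be the middle $k$ of zone 4. Each of these sets has at least $p/4$ clean vertices of its zone on either side. So $X$ entirely precedes $Y$, as otherwise $\pi\ge1/32$. Let $\mathcal I$ be the part of $\psi$ from the start of $X$ to the end of $Y$. A clean vertex of zone 1 or 5 in $\mathcal I$ is out of order with $p/4$ clean vertices of zone 2 or 4. So there are $O(\pi p)$ such vertices.

Call $j\in[p]$ \emph{good} if its territory in zone 3 has a clean vertex $c_j+\tilde v_j$, and no other vertex in $\mathcal I$ is within distance $12$ of $c_j$. A vertex is that close to at most one $c_j$, and a clean one only if it belongs to index $j$ in zone 1, 3, or 5. Hence all but $O(\pi p)$ indices are good.

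Consider any traversal for a query with good $j$. The vertices of $X$ have power at least $24$ with respect to every ball of the query except $\mathrm{In}$. The same holds for $Y$ and $\mathrm{Out}$. So either the cost is at least $k\phi(24)$, or some $\mathrm{In}$ is matched to $X$ and a later $\mathrm{Out}$ is matched to $Y$. In the second case, all $k$ copies of some option lie between them and are matched within $\mathcal I$. Every vertex of $\mathcal I$ other than $c_j+\tilde v_j$ has power at least $24$ with respect to this option. In both cases the cost is at least $k\ell_S(\tilde v_j)$.

For good $j$, let $v_j$ be the projection of $\tilde v_j$ to the unit ball. For other $j$ put $v_j=0$, which loses $O(\pi)$ in the normalized average. The function $\ell_S$ is $1$-Lipschitz. An anchor that picks $B(c_j,1)$, for good $j$, has cost at least $k(R+\Omega(\|\tilde v_j-v_j\|))$. So the projections lose $O(\alpha)$ on average.
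\end{proof}

Draw a query with probability $1/(1+C)$ and an anchor otherwise. Lemma~\ref{lem:decode} and the bound for regular curves give
\begin{equation}\label{eq:product}
\mathcal E(\psi)\gtrsim\frac kp\sum\nolimits_j\Big(g_{\theta_j}(v_j)-\min_{\|v\|\le1}g_{\theta_j}(v)\Big).
\end{equation}

Write $g_a=g-\delta G_a$, where $g(v)=\E\,\ell_S(v)$ and $G_a(v)=\E[\ell_S(v)-\ell_{S\cup\{a\}}(v)]$ for uniform $S$. On the unit ball, $G_a(v)\lesssim(v_a)_+$. Let $v^*$ minimize $g$ there. At $v=(3f_1+4h)/5$ we have $g(v)=(\phi(0)+\phi(3.6))/2\le\phi(1.8)$. If all $v^*_a$ were at most $1/40$, we would have $g(v^*)\ge\phi(1.85)$. So by symmetry we may take $v^*_a>1/40$ for any prescribed $a$.

Only $O(1)$ coordinates of $v^*$ exceed $1/80$, and $S$ misses all of them with constant probability. Hence $G_a(v^*)\gtrsim1$. It follows that, for an absolute constant $\gamma>0$,
\[
g_a(v)-\min g_a\ge\delta\big(G_a(v^*)-G_a(v)\big)\gtrsim\delta\qquad\text{whenever }v_a\le\gamma.
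\]

Now let $\theta$ be uniform, and take $\delta^2=p\log N/(8n)\le1$. A bit with mean $(1+\delta)/2$ has divergence at most $\delta^2$ from a fair bit. Therefore $I(\theta_j;P)\le n\delta^2/p=\frac18\log N$. At most $\gamma^{-2}$ coordinates of the learner's vector $v_j$ exceed $\gamma$. By Fano's inequality for lists, $\theta_j$ is one of them with probability at most
\[
\frac{\frac18\log N+\log2}{\log(N\gamma^2)}\le\frac12,
\]
provided that $c_2$ is small. By \eqref{eq:product}, the expected excess risk is $\gtrsim k\delta\asymp k\sqrt{m\log(4m/k)/n}$.

\paragraph{The case $k>c_2m$.}
Let $p=2\lfloor k/8\rfloor\ge4$ and $r=1/20$. Put $x_j^\pm=e_j\pm rh$ for $j\in[p]$, and fix $\theta\in\{\pm\}^p$. Draw $J\in[p]$ uniformly, and then independent signs $s_j$. These are uniform, except that $s_J=\theta_J$ with probability $(1+\delta)/2$. The sample curve is $(x_1^{s_1},\dots,x_p^{s_p},0,\dots,0)$, with vertex $J$ occurring $p/2$ times in a row.

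The expected numbers of copies of $x_j^{-\theta_j}$ and $x_j^{\theta_j}$ are $w$ and $w+\delta/2$, where $2w+\delta/2=3/2-1/p$. So the curve $(x_1^{\theta_1},\dots,x_p^{\theta_p},0,\dots,0)$ has expected cost at most $2rwp$.

Now take any $\psi$ and any traversal. Let territory $j$ be $B(e_j,1/3)$. If it contains at most one vertex of $\psi$, select a cell in each row of $x_j^{s_j}$. Otherwise select a cell in the columns of two of its vertices. This selects at most $k$ cells. Credit each selection to $j$, with the value of the cell capped at $2r$. A cell that joins a point of territory $j$ to a point outside it, one of them being a sample vertex $x_j^{s_j}$ or the other a sample vertex not of index $j$, has value more than $4r$. Any cell selected twice is of this kind, so the cost is at least the total credit.

Let $\bar d$ be the distance capped at $2r$. Every $y$ satisfies $\bar d(y,x_j^+)+\bar d(y,x_j^-)\ge2r$. If territory $j$ contains exactly one vertex $y$, its expected credit is therefore at least $2rw+\frac\delta2\bar d(y,x_j^{\theta_j})$. If it is empty, its credit is at least $2r$. If it contains two or more vertices, its expected credit is at least $3r/2\ge2rw+\delta r/2$, because each value of $s_j$ has probability at least $3/8$.

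Estimate $\theta_j$ by the sign of the point $x_j^\pm$ nearer to $y$ in the first case, and arbitrarily otherwise. Then $\mathcal E(\psi)$ is at least $\delta r/2$ times the number of wrong estimates. For uniform $\theta$ and $\delta^2=p/(8n)$ we have $I(\theta_j;P)\le1/8$, so by Fano's inequality each estimate is wrong with constant probability. The expected excess risk is $\gtrsim p\delta\asymp k\sqrt{m/n}$. This completes the proof of Theorem~\ref{thm:risk}.\qed

\end{document}
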